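# Ricci-flat holonomy without irreducibility, and its realisation on every manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong classified the irreducible holonomy algebras of Ricci-flat torsion-free connections. We classify all the completely reducible ones, and we determine the semisimple ideals of an arbitrary Ricci-flat holonomy algebra. The exclusions come from one Casimir inequality and use no classification of holonomies. We also make the existence statement global. Every manifold of dimension at least 3 carries a Ricci-flat connection with holonomy algebra $\mathfrak{sl}(n,\mathbb R)$. Every symplectic manifold of dimension at least 4 carries a Ricci-flat symplectic connection with full holonomy. The complex analogues hold too, and the Ricci tensor can be prescribed.

## 1. Introduction

Manifolds are connected, second countable and without boundary. Connections are smooth and torsion-free, and $\mathrm{Ric}(y,z)=\operatorname{tr}(x\mapsto R(x,y)z)$. The letter $\mathbb F$ stands for $\mathbb R$ or $\mathbb C$.

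For $\mathfrak g\subset\mathfrak{gl}(V)$, let $K(\mathfrak g)\subset\Lambda^2V^*\otimes\mathfrak g$ be the space of tensors satisfying the first Bianchi identity. Let $K_0(\mathfrak g)$ be the subspace on which $\mathrm{Ric}=0$. The algebra $\mathfrak g$ is of *Ricci type* if $K_0(\mathfrak g)=0$.

### Known results

Armstrong [1, 2] worked through the Merkulov–Schwachhöfer list [12] family by family. He showed that the *irreducible* holonomy algebras of non-flat Ricci-flat connections are exactly the following, in their standard representations.

* **(A1)** $\mathfrak{sl}(n,\mathbb R)$, $n\ge3$; $\mathfrak{sl}(n,\mathbb C)$, $n\ge2$; $\mathfrak{sp}(2n,\mathbb F)$, $n\ge2$; $\mathfrak{so}(p,q)$, $p+q\ge4$; $\mathfrak{so}(n,\mathbb C)$, $n\ge4$.
* **(A2)** $\mathfrak{sl}(n,\mathbb H)$, $n\ge1$; $\mathfrak{su}(p,q)$, $p+q\ge3$; $\mathfrak{sp}(p,q)$, $p+q\ge2$; $\mathfrak g_2$, $\tilde{\mathfrak g}_2$, $\mathfrak g_2(\mathbb C)$; $\mathfrak{spin}(7)$, $\mathfrak{spin}(4,3)$, $\mathfrak{spin}(7,\mathbb C)$.

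Those in (A2) force Ricci-flatness, and those in (A1) do not. Many of the examples are older; see [6].

There is no de Rham theorem for affine connections, so the reducible case does not follow. Bérard Bergery [3] announced a list of the completely reducible holonomy algebras. That announcement has no proofs, rests on [12], and does not treat the Ricci-flat condition.

The general existence theorems for connections with prescribed Ricci tensor that I know of are local: see Gasqui [9], and also [11, 14]. For symplectic manifolds, the survey [4, §3] poses as its "basic problem" whether a given $(M,\omega)$ has a *preferred* connection, and how many it has. A symplectic connection is preferred if the symmetrisation of $\nabla\mathrm{Ric}$ vanishes. The survey records existence for compact surfaces, coadjoint orbits of compact groups, Ricci-parallel pseudo-Kähler manifolds, and certain Ricci-flat examples built by induction.

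### New results

The *product* of $(\mathfrak h,W)$ and $(\mathfrak h',W')$ is $\mathfrak h\oplus\mathfrak h'$ acting on $W\oplus W'$. A *block* is the zero algebra on $\mathbb R$, a member of (A1) or (A2), or one of the following.

* **(B1)** $\mathfrak{sl}(2,\mathbb R)$ on $\mathbb R^2$.
* **(B2)** $\mathfrak{sl}(n,\mathbb F)$ on $\mathbb F^n\oplus\mathbb F^n$, $n\ge2$; $\mathfrak{sl}(n,\mathbb F)$ on $\mathbb F^n\oplus(\mathbb F^n)^*$, $n\ge3$; $\mathfrak{sp}(2n,\mathbb F)$ on $\mathbb F^{2n}\oplus\mathbb F^{2n}$, $n\ge2$.

Call an endomorphism $X$ *thin* if $X^2=0$ and $X$ has rank 1 or 2. Ricci-flat connections in dimension at most 2 are flat, so we assume throughout that $\dim V\ge3$.

**Theorem 1.** *Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a real Lie algebra acting completely reducibly. The following are equivalent.*

*(a) $\mathfrak g$ is the holonomy algebra of a Ricci-flat connection.*

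*(b) $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}(V_{\mathbb C})$ is spanned by thin elements.*

*(c) $(\mathfrak g,V)$ is a product of blocks.*

*Such a holonomy algebra forces Ricci-flatness if and only if it has no block from (A1) or (B1). An arbitrary completely reducible $\mathfrak g$ is of Ricci type if and only if $\mathfrak g_{\mathbb C}$ contains no thin element.*

The next theorem assumes nothing about the representation.

**Theorem 2.** *Let $\mathfrak g\subset\mathfrak{gl}(V)$ be the holonomy algebra of a Ricci-flat connection.*

*(a) The centre of $\mathfrak g$ consists of nilpotent endomorphisms.*

*(b) For every semisimple ideal $\mathfrak s$, the pair $(\mathfrak s,V)$ is a product of blocks.*

*(c) Let $\mathfrak s$ be a simple ideal not isomorphic to $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb F)$, and let $\mathfrak c$ be its centraliser in $\mathfrak g$. Then $(\mathfrak g,V)$ is the product of $(\mathfrak s,\mathfrak sV)$ and $(\mathfrak c,V^{\mathfrak s})$.*

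For the global theorem, let $n\ge3$, and let $\mathfrak g$ be $\mathfrak{sl}(n,\mathbb F)$ or, for $n$ even, $\mathfrak{sp}(n,\mathbb F)$. A *$\mathfrak g$-manifold* has an atlas with values in $\mathbb F^n$ whose transition maps preserve the standard volume form, respectively symplectic form, up to locally constant factors. For $\mathbb F=\mathbb C$ the transition maps must be holomorphic. A connection is *compatible* if these local forms, and the complex structure $J$ when $\mathbb F=\mathbb C$, are parallel.

**Theorem 3.** *Let $M$ be any $\mathfrak g$-manifold, compact or not. Let $r$ be a smooth symmetric 2-tensor on $M$, with $r(J\cdot,J\cdot)=-r$ if $\mathbb F=\mathbb C$. Then $M$ has a compatible connection with $\mathrm{Ric}=r$ and holonomy algebra exactly $\mathfrak g$.*

**Corollary 4.**

*(a) Every manifold of dimension $n\ge3$ has a Ricci-flat connection with holonomy algebra $\mathfrak{sl}(n,\mathbb R)$. A 2-tensor on it is the Ricci tensor of a connection if and only if its skew part is exact.*

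*(b) Every symplectic manifold of dimension $2n\ge4$ has a Ricci-flat symplectic connection with holonomy algebra $\mathfrak{sp}(2n,\mathbb R)$. In particular it has a preferred connection.*

*(c) A complex manifold of complex dimension $n\ge3$ has a Ricci-flat connection with $\nabla J=0$ if and only if its canonical bundle has a flat holomorphic connection. The holonomy algebra can then be taken to be $\mathfrak{sl}(n,\mathbb C)$.*

Part (b) settles the existence half of the problem in [4] in all dimensions at least 4. The Ricci-flat statements in (a) and (b) fail in dimension 2, since $S^2$ has no flat connection.

Theorem 3 covers all of (A1) except the orthogonal algebras, where the metric determines the connection, and $\mathfrak{sl}(2,\mathbb C)$, which I leave open. No claim is made about geodesic completeness.

From Armstrong's work we use only the existence of connections with the holonomies (A1) and (A2). The use of Casimir eigenvalues in Section 2 is in the spirit of Kostant [10]. Section 5 uses rapid oscillations whose quadratic mean cancels an error. That idea is due to Nash [13]; compare De Lellis and Székelyhidi [7].

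## 2. A Casimir inequality

**Lemma 5.** *For $R\in K_0(\mathfrak{gl}(V))$ and any $Y\in\operatorname{End}V$,*
$$
\operatorname{tr}\big(YR(x,y)\big)=\operatorname{tr}\big(z\mapsto[Y,R(x,z)]y\big)-\operatorname{tr}\big(z\mapsto[Y,R(y,z)]x\big).\tag{1}
$$
*In particular, $\operatorname{tr}(YR(x,y))=0$ if $Y$ commutes with all values of $R$.*

*Proof.* Apply $Y$ to the Bianchi identity $R(x,y)z=R(x,z)y-R(y,z)x$ and take the trace in $z$. Then use $\operatorname{tr}(z\mapsto R(x,z)Yy)=-\mathrm{Ric}(x,Yy)=0$, and the same with $x$ and $y$ exchanged. ∎

Let $V$ be complex and let $\mathfrak s\subset\mathfrak{gl}(V)$ be a complex simple Lie algebra. Let $\theta$ be its highest root and $H$ the coroot of $\theta$. The *Dynkin index* is
$$j(\mathfrak s,V)=\tfrac12\operatorname{tr}_V(H^2).$$
It is additive in $V$.

**Proposition 6.** *Let $C$ be the commutant of $\mathfrak s$ in $\operatorname{End}V$. If some $R\in K_0(\mathfrak s\oplus C)$ has nonzero $\mathfrak s$-component, then $j(\mathfrak s,V)\le2$.*

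*Proof.* Let $S$ be the $\mathfrak s$-component of $R$, and write $S_x=S(x,\cdot)\in V^*\otimes\mathfrak s$. Choose a basis $X_a$ of $\mathfrak s$ with $\operatorname{tr}(X_aX_b)=\delta_{ab}$. The operator $\Omega=\sum_aX_a\otimes\operatorname{ad}X_a$ on $V^*\otimes\mathfrak s$ is given by
$$(\Omega A)(y)=\sum_a[A(X_ay),X_a].$$
For $Y\in\mathfrak s$, expanding $[Y,A(z)]$ in the basis gives
$$
\operatorname{tr}\big(z\mapsto[Y,A(z)]y\big)=\sum_a\operatorname{tr}\big(X_a[Y,A(X_ay)]\big)=\operatorname{tr}\big(Y\,(\Omega A)(y)\big).
$$
For $Y\in\mathfrak s=[\mathfrak s,\mathfrak s]$ and $Z\in C$ we have $[Y,Z]=0$ and $\operatorname{tr}(YZ)=0$. So (1), for all $Y\in\mathfrak s$, says that
$$S(x,y)=(\Omega S_x)(y)-(\Omega S_y)(x).$$

Give $V$ and $\mathfrak s$ Hermitian products invariant under a compact form of $\mathfrak s$. Then $\Omega$ is self-adjoint. Pair the last equation with $S(x,y)$ and sum over $x,y$ in a unitary basis $(e_i)$. Since $S$ is skew,
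$$
\sum_i|S_{e_i}|^2=2\sum_i\langle\Omega S_{e_i},S_{e_i}\rangle.\tag{2}
$$

We now bound $\Omega$. Use the inner product on weights dual to the trace form. Let $c_\nu=(\nu,\nu+2\varrho)$ be the Casimir eigenvalue, where $\varrho$ is half the sum of the positive roots.

Let $V_\lambda$ be an irreducible summand of $V^*$. On a summand $V_\nu\subset V_\lambda\otimes\mathfrak s$, the operator $\Omega$ is the scalar $\frac12(c_\nu-c_\lambda-c_\theta)$. Since $\nu\le\lambda+\theta$ and both weights are dominant, this scalar is at most $(\lambda,\theta)$, with equality only for $\nu=\lambda+\theta$.

Write $j=j(\mathfrak s,V)$. The trace form identifies $\theta$ with $H/j$, so $(\lambda,\theta)=\lambda(H)/j$. Hence $\Omega\le k/j$, where the positive integer $k$ is the largest eigenvalue of $H$ on $V$.

Since $S\ne0$, (2) gives $j\le2k$. Since $\pm k$ are both eigenvalues of $H$, we also have $j\ge k^2$. So either $k=1$ and $j\le2$, or $k=2$ and $j=4$.

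Suppose the latter. Then the only nonzero eigenvalues of $H$ are $\pm2$, and both are simple. If $\mathfrak s$ had rank at least 2, it would have a root $\beta$ with $\beta(H)=1$. The corresponding root vector would act as zero, because $H$ has no odd eigenvalue. So $\mathfrak s\cong\mathfrak{sl}_2$ and $V\cong\mathfrak s\oplus V^{\mathfrak s}$. Let $\pi:V\to\mathfrak s$ be the projection.

Now $\Omega\le\frac12$, so (2) forces each $S_x$ into the top summand $S^2_0\mathfrak s\subset\mathfrak s^*\otimes\mathfrak s$. Thus $\operatorname{tr}(S(x,y)\,\pi z)$ is skew in $x,y$ and symmetric in $y,z$. Such a tensor vanishes, which contradicts $S\neq0$. ∎

## 3. The classification

**Lemma 7.** *Let $\mathfrak g\subset\mathfrak{gl}(V)$ be real and semisimple. If every simple ideal of $\mathfrak g_{\mathbb C}$ has index at most 2 on $V_{\mathbb C}$, then $(\mathfrak g,V)$ is a product of blocks.*

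*Proof.* A nontrivial irreducible module $V_\lambda$ of index at most 2 has $\lambda(H)=1$, so $\lambda$ is fundamental. The indices of the fundamental modules are classical [8]:

* for $\mathfrak{sl}_n$, the module $\Lambda^k$ has index $\binom{n-2}{k-1}$;
* for $\mathfrak{sp}_{2n}$, the module $\Lambda_0^k$ has index $\binom{2n-2}{k-1}-\binom{2n-2}{k-3}$;
* for $\mathfrak{so}_n$ with $n\ge7$, the module $\Lambda^k$ has index $2\binom{n-2}{k-1}$, and a spin module $\Delta$ has index $\frac14\dim\Delta$;
* for $\mathfrak g_2$ the indices are 2 and 8, and for the other exceptional algebras they are at least 6.

So the irreducible simple linear algebras of index 1 are $\mathfrak{sl}(U)$ and $\mathfrak{sp}(U)$. Those of index 2 are $\mathfrak{so}_n$ on $\mathbb C^n$ ($n\ge5$), $\mathfrak g_2$ on $\mathbb C^7$, and $\mathfrak{spin}_7$ on $\mathbb C^8$.

Suppose two simple ideals $\mathfrak s,\mathfrak s'$ act nontrivially on the same irreducible summand of $V_{\mathbb C}$. Write it as $U\otimes U'\otimes U''$, where $\mathfrak s$ acts on $U$, $\mathfrak s'$ on $U'$, and the other ideals on $U''$. The index of $\mathfrak s$ on this summand is at least $\dim U'\dim U''$, and symmetrically for $\mathfrak s'$. Hence $\dim U=\dim U'=2$ and $\dim U''=1$, and neither ideal acts on another summand. This is a factor $\mathfrak{so}_4$ on $\mathbb C^4$.

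Every other simple ideal $\mathfrak s$ gives a factor $(\mathfrak s,\mathfrak sV_{\mathbb C})$. This factor is irreducible or is the sum of two modules of index 1.

Complex conjugation permutes these factors. An exchanged pair gives a complex algebra regarded as a real one, and these are the complex blocks. A fixed factor gives a real form for which the module is defined over $\mathbb R$:

| complex factor | real forms |
|---|---|
| $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_n$, standard module | $\mathfrak{sl}(n,\mathbb R)$, $\mathfrak{sp}(2n,\mathbb R)$, $\mathfrak{so}(p,q)$ |
| $\mathfrak g_2$, $\mathfrak{spin}_7$ | $\mathfrak g_2$, $\tilde{\mathfrak g}_2$, $\mathfrak{spin}(7)$, $\mathfrak{spin}(4,3)$ |
| $\mathfrak{sl}_n$ on $U\oplus U$ | $\mathfrak{sl}(n,\mathbb R)$, $\mathfrak{sl}(n/2,\mathbb H)$ |
| $\mathfrak{sl}_n$ on $U\oplus U^*$, $n\ge3$ | $\mathfrak{sl}(n,\mathbb R)$, $\mathfrak{su}(p,q)$ |
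| $\mathfrak{sp}_{2n}$ on $U\oplus U$ | $\mathfrak{sp}(2n,\mathbb R)$, $\mathfrak{sp}(p,q)$ |

A real module is determined by its complexification, so all of these are blocks. ∎

**Lemma 8.** *Let $\mathfrak g\subset\mathfrak{gl}(V)$ be complex and completely reducible. The following three subspaces coincide:*

* *the span $\mathfrak a$ of the values of all elements of $K_0(\mathfrak g)$;*
* *the sum $\mathfrak b$ of the simple ideals of index at most 2;*
* *the span $\mathfrak t$ of the thin elements of $\mathfrak g$.*

*Proof.* We have $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$, where $[\mathfrak g,\mathfrak g]$ is semisimple and the centre $\mathfrak z$ consists of diagonalisable elements. Let $Z$ be the central component of $R(x,y)$, where $R\in K_0(\mathfrak g)$. Lemma 5 with $Y=Z^{l-1}$ gives $\operatorname{tr}Z^l=0$ for all $l\ge1$, so $Z=0$. Proposition 6 then gives $\mathfrak a\subset\mathfrak b$.

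If a simple ideal has index $j\le2$, the eigenvalues of $H$ lie in $\{0,\pm1\}$. Its highest root vector therefore has square zero and rank $j$. The conjugates of this vector span the ideal, so $\mathfrak b\subset\mathfrak t$.

Let $X\in\mathfrak g$ be thin. Since $\dim V\ge3$, there is a subspace $N$ with
$$
\operatorname{im}X\subset N\subset\ker X,\qquad\operatorname{codim}N=2.\tag{3}
$$
Let $\sigma$ be an area form on $V/N$, and put $R=\sigma\otimes X$. The Bianchi sum of $R$ is an alternating trilinear map on the plane $V/N$, so it vanishes. Also $\mathrm{Ric}(y,z)=\sigma(Xz,y)=0$. Hence $\mathfrak t\subset\mathfrak a$. ∎

**Proof of Theorem 1: (a)⇒(b)⇒(c), and the Ricci-type criterion.** The space $K_0$ commutes with complexification, so the criterion is immediate from $\mathfrak a=\mathfrak t$.

By the Ambrose–Singer theorem, a Ricci-flat holonomy algebra $\mathfrak g$ is spanned by the values of elements of $K_0(\mathfrak g)$. So (a) implies (b), again because $\mathfrak a=\mathfrak t$. Finally, (b) implies (c) by $\mathfrak t=\mathfrak b$ and Lemma 7. ∎

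**Proof of Theorem 2.** As above, $\mathfrak g$ is spanned by the values of elements of $K_0(\mathfrak g)$. By Lemma 5,
$$
\operatorname{tr}(YX)=0\quad\text{whenever }X\in\mathfrak g\text{ and }Y\text{ commutes with }\mathfrak g.\tag{4}
$$
Taking $X=Z$ central and $Y=Z^{l-1}$ proves (a).

Now complexify. A simple ideal $\mathfrak s$ satisfies $\mathfrak g=\mathfrak s\oplus\mathfrak c$, where $\mathfrak c$ is its centraliser. So it has index at most 2 by Proposition 6, and Lemma 7 proves (b).

For (c) it suffices to show that $\mathfrak c$ kills $\mathfrak sV$ when $\mathfrak s\not\cong\mathfrak{sl}_2$. Apply (4) to the projections onto the $\mathfrak s$-isotypic components. It shows that $\mathfrak c$ is trace-free on each of them. By Schur's lemma, $\mathfrak c$ therefore kills every component of multiplicity one.

The only other case is $\mathfrak sV=U\otimes\mathbb C^2$ with $\dim U\ge3$. There $\mathfrak c$ acts through $\mathfrak s'=1\otimes\mathfrak{sl}_2$, which we extend by zero on $V^{\mathfrak s}$. Then $\mathfrak g$ lies in the sum of $\mathfrak s'$ and its commutant, and $j(\mathfrak s',V)=\dim U\ge3$. By Proposition 6, the $\mathfrak s'$-component of $\mathfrak g$ is zero. ∎

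## 4. Realising the products of blocks

**Lemma 9.** *Let $V$ be an $\mathbb F$-vector space of dimension at least 3. Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a simple Lie algebra over $\mathbb F$ containing a thin element $X$. Then $\mathfrak g$ is the holonomy algebra of a Ricci-flat connection.*

*Proof.* Choose $N$ as in (3) and write $V=N\oplus\mathbb Fu\oplus\mathbb Fv$. By analyticity, the elements $e^YXe^{-Y}$ with $Y\in\mathfrak g$ span the same space as the whole adjoint orbit of $X$. This space is $\mathfrak g$.

By interpolation, choose a polynomial $Y:\mathbb F\to\mathfrak g$ with $Y(0)=0$ such that the values of
$$F(s)=e^{Y(s)}Xe^{-Y(s)}$$
span $\mathfrak g$. Define $a(s)$ and $w(s)$ by $a'=F$, $a(0)=0$ and $w'=au$, $w(0)=v$. On $\mathbb F^2\times N$, with coordinates $(s,t,\nu)$, put
$$
z=e^{Y(s)}\nu,\qquad\varpi=a(s)\,dt,\qquad\vartheta=dz+\varpi z+u\,ds+w(s)\,dt.
$$
Since $Fz=0$,
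$$
d\varpi+\varpi\wedge\varpi=F\,ds\wedge dt,\qquad d\vartheta+\varpi\wedge\vartheta=(Fz+w'-au)\,ds\wedge dt=0.
$$
At the origin $\vartheta=d\nu+u\,ds+v\,dt$, so $\vartheta$ is a coframe on a ball. Thus $\varpi$ defines a torsion-free connection there, with holonomy algebra contained in $\mathfrak g$.

The coframe maps the kernel of $ds\wedge dt$ onto $e^{Y(s)}N$, which contains $\operatorname{im}F(s)$. So the connection is Ricci-flat, as in Lemma 8. Parallel transport along the plane $t=0$, $\nu=0$ (a line if $\mathbb F=\mathbb R$) is trivial. Hence the holonomy algebra contains $\mathbb F\cdot F(s)$ for all small $s$. By analyticity these elements span $\mathfrak g$. ∎

We need the formula for a change of connection. Let $A$ be a symmetric $(1,2)$-tensor, write $A_y=A(y,\cdot)$, and suppose that $\operatorname{tr}A_y=0$ for all $y$. The curvature of $\nabla+A$ is
$$R(x,y)+(\nabla_xA)_y-(\nabla_yA)_x+[A_x,A_y].$$
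Taking the trace gives
$$
\mathrm{Ric}^{\nabla+A}(y,z)=\mathrm{Ric}^\nabla(y,z)+\operatorname{tr}\big(x\mapsto(\nabla_xA)(y,z)\big)-\operatorname{tr}(A_yA_z).\tag{5}
$$

**Proof of Theorem 1: (c)⇒(a).** The blocks (A1) and (A2) occur by [1, 2, 6], and the blocks (B2) occur by Lemma 9. Product connections realise products. It remains to insert blocks (B1).

Let $M'$ be Ricci-flat, of positive dimension, with holonomy algebra $\mathfrak h$. Choose nonconstant functions $f_1,f_2$ on $M'$ with disjoint supports. Add to the product connection on $\mathbb R^2\times M'$ the tensor
$$A=f_1\,(dx^1)^2\otimes\partial_2+f_2\,(dx^2)^2\otimes\partial_1.$$
The result is Ricci-flat by (5). Its holonomy algebra lies in $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak h$ and projects onto $\mathfrak h$.

The fields $\partial_1,\partial_2$ are parallel along $\{0\}\times M'$. For $y\in TM'$,
$$R(y,\partial_1)=df_1(y)\,dx^1\otimes\partial_2,\qquad R(y,\partial_2)=df_2(y)\,dx^2\otimes\partial_1.$$
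These elements generate $\mathfrak{sl}(2,\mathbb R)$, so the holonomy algebra is $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak h$.

Iterating, we are left only with the product of two blocks (B1). Take $M'=\mathbb R^2$ flat, with $f_1,f_2$ vanishing near $0$. Add both $A$ and its image under the exchange of the two factors. The result is Ricci-flat by (5), and the same argument applies along each of the two coordinate planes. ∎

**Proof of Theorem 1: which products force Ricci-flatness.** A block from (A1) or (B1) is the holonomy algebra of a connection that is not Ricci-flat [1, 12]. Hence so is any product containing it.

Conversely, let $\mathfrak g$ be semisimple, let $R\in K(\mathfrak g)$, and let $V=V'\oplus V''$ be an invariant splitting. For $y,z\in V'$ and $x\in V''$, the Bianchi identity splits into
$$R(y,z)x=0,\qquad R(y,x)z=R(z,x)y.$$
The second equation gives $\mathrm{Ric}(x,z)=\operatorname{tr}_{V'}R(z,x)=0$. On $V'\times V'$, the tensor $\mathrm{Ric}$ is the Ricci tensor of the restriction of $R$ to $V'$. So we may treat one block at a time, and we may complexify.

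For $\mathfrak g_2$ and $\mathfrak{spin}_7$, the equality $K=K_0$ is Bonan's theorem [5]. The remaining complex factors have the form $V'\oplus V''$ with both summands faithful. For them the first equation gives $R(V',V')=0$, and likewise $R(V'',V'')=0$. Hence $\mathrm{Ric}=0$. ∎

## 5. Solving the Ricci equation globally

Let $M$ be a $\mathfrak g$-manifold, with $V=\mathbb F^n$ and $n\ge3$. Tensor algebra on $V$ is now over $\mathbb F$. Put
$$
\mathfrak g^{(1)}=\{A\in S^2V^*\otimes V: A_y\in\mathfrak g\text{ for all }y\},
$$
$$
Q(A,B)(y,z)=\tfrac12\operatorname{tr}_{\mathbb F}(A_yB_z+B_yA_z).
$$
Let $\mathcal A$ and $\mathcal S$ be the bundles over $M$ with fibres $\mathfrak g^{(1)}$ and $S^2V^*$.

A connection is compatible exactly when its Christoffel symbols in the given charts lie in $\mathfrak g^{(1)}$. Compatible connections exist, by a partition of unity, and they form an affine space over the sections of $\mathcal A$.

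For $\mathbb F=\mathbb C$ we identify $q\in\mathcal S$ with the real tensor $2\operatorname{Re}q$. The sections of $\mathcal S$ are then exactly the tensors $r$ of Theorem 3. Applying (5) to the flat connection of a chart shows that the Ricci tensor of a compatible connection is such a section. Equation (5) becomes
$$
\mathrm{Ric}^{\nabla+A}=\mathrm{Ric}^\nabla+LA-Q(A,A),
$$
where in each chart
$$
(LA)_{jk}=\partial_iA^i_{jk}+\text{linear terms of order zero}.\tag{6}
$$
Here $\partial_i=\partial/\partial z^i$ if $\mathbb F=\mathbb C$. The symbol of $L$ at the real covector $\operatorname{Re}\xi$, for $\xi\in V^*$, is a nonzero constant times $A\mapsto\xi\circ A$.

**Lemma 10.**

*(a) For $\xi\ne0$, the map $A\mapsto\xi\circ A$ from $\mathfrak g^{(1)}$ to $S^2V^*$ is onto.*

*(b) There are finitely many triples $(a,b,\xi)$, with $a,b\in\mathfrak g^{(1)}$ and $0\neq\xi\in V^*$, such that*
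$$\xi\circ a=\xi\circ b=0,\qquad Q(a,a)=Q(b,b)=0,$$
*and such that the tensors $Q(a,b)$ form a basis of $S^2V^*$.*

*Proof.* If $\alpha\otimes v\in\mathfrak g$, then $\alpha(v)=0$ and $\alpha^2\otimes v\in\mathfrak g^{(1)}$. For $\mathfrak{sl}$ we may take any $v\in\ker\alpha$. For $\mathfrak{sp}$ we take the symplectic dual $v=\alpha^\sharp$.

(a) We have $\xi\circ(\alpha^2\otimes v)=\xi(v)\alpha^2$. For a dense set of $\alpha$ we can arrange $\xi(v)\ne0$, and the squares of these $\alpha$ span $S^2V^*$.

(b) Take $a=\alpha^2\otimes v$ and $b=\beta^2\otimes w$ of this form. Then $Q(a,a)=Q(b,b)=0$ and $Q(a,b)=\alpha(w)\beta(v)\,\alpha\beta$. For a dense set of pairs $(\alpha,\beta)$ we can arrange $\alpha(w)\beta(v)\ne0$, so these tensors span. Since $n\ge3$, some $\xi\ne0$ kills both $v$ and $w$. ∎

**Proposition 11.** *Let $L$ be a linear operator from $\mathcal A$ to $\mathcal S$ of the form (6), with smooth coefficients. For every smooth section $h$ of $\mathcal S$, the equation*
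$$LA-Q(A,A)=h$$
*has a smooth solution on $M$.*

*Proof.* Regard all bundles as real. Fix metrics on them and on $M$, and let $m=\dim_{\mathbb R}M$. Using an auxiliary connection $\nabla^0$ on $\mathcal S$, write $|t|_1=|t|+|\nabla^0t|$ pointwise. Fix $\varepsilon\in(0,1]$.

*Step 1: a parametrix.* By Lemma 10(a), $LL^*$ is elliptic. So there is a properly supported pseudodifferential operator $P$ of order $-1$ with
$$LP=I-\Sigma,$$
where $\Sigma$ is properly supported and smoothing. We use two standard facts [15].

* $P$ maps $W^{l,p}_{\rm loc}$ continuously to $W^{l+1,p}_{\rm loc}$ for $1<p<\infty$.
* The kernel $P(x,y)$ is smooth off the diagonal and is locally $O(d(x,y)^{1-m})$.

Cutting off the kernel to a neighbourhood of the diagonal changes $P$ by a smoothing operator. Since the singularity is integrable, a thin enough neighbourhood gives
$$\int_M|P(x,y)|\,\|Q_y\|\,dy\le\tfrac12\quad\text{for all }x.$$
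Fix such a $P$ and the corresponding $\Sigma$. There is a continuous function $\tau$ on $M$, independent of $\varepsilon$, such that for continuous sections $B$,
$$
|B|\le\varepsilon\text{ on }M\quad\Longrightarrow\quad|PQ(B,B)|\le\varepsilon/2\ \text{ and }\ |\Sigma Q(B,B)|_1\le\tau-1.\tag{7}
$$

Let $\mathcal X=C^0(\mathcal A)\times C^1(\mathcal S)$, a Fréchet space under convergence on compact sets. Put $T=(P,\Sigma)$ and fix $p>m$. By the compact Sobolev embedding, $T$ is continuous from $L^p_{\rm loc}$ to $\mathcal X$ and takes bounded sets to relatively compact sets.

*Step 2: waves.* Choose a countable, locally finite cover by charts, and a subordinate partition of unity with compact supports. Enumerate by $\mu=1,2,\dots$ the pairs consisting of a chart and a triple from Lemma 10(b). In its chart, the triple gives constant sections $a_\mu,b_\mu$ and a nonzero linear function $\phi_\mu=\operatorname{Re}\xi_\mu$.

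The partition of unity gives smooth fibrewise linear maps $\ell_\mu:\mathcal S\to\mathbb F$, compactly supported in the charts, such that
$$q=\sum_\mu\ell_\mu(q)\,Q(a_\mu,b_\mu)\quad\text{for all }q\in\mathcal S.$$
Let $\chi_\mu$ be a smooth function, compactly supported in the chart and equal to 1 on the support of $\ell_\mu$. For $t\in C^1(\mathcal S)$ put
$$w_\mu=w_\mu(t)=\chi_\mu a_\mu-\ell_\mu(h+t)\,b_\mu.$$
Then
$$
\tfrac12\sum_\mu Q(w_\mu,w_\mu)=-(h+t).\tag{8}
$$

For frequencies $\lambda_\mu$ still to be chosen, put $c_\mu=\cos(\lambda_\mu\phi_\mu)$ and $W=W(t)=\sum_\mu c_\mu w_\mu$. Since $\xi_\mu\circ w_\mu=0$, the derivative of $c_\mu$ drops out of $LW$:
$$
LW=\sum_\mu c_\mu\,Lw_\mu.\tag{9}
$$
For $(B,t)\in\mathcal X$ define the continuous section
$$f(B,t)=h+t-LW+Q(W+B,W+B).$$
By (8) and (9), $f(B,t)=Q(B,B)+\sum_\nu E_\nu$, where the sum is locally finite and
$$
E_\nu=\Big[2Q\Big(w_\nu,\,B+\sum_{\mu<\nu}c_\mu w_\mu\Big)-Lw_\nu\Big]\cos(\lambda_\nu\phi_\nu)+\tfrac12Q(w_\nu,w_\nu)\cos(2\lambda_\nu\phi_\nu).\tag{10}
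$$

*Step 3: a compact convex set independent of the frequencies.* Let
$$\mathcal D=\{(B,t)\in\mathcal X:\ |B|\le\varepsilon,\ |t|_1\le\tau\}.$$
By (10), there is a continuous function $\kappa$ on $M$, independent of all the $\lambda_\mu$, such that $|f(B,t)|\le\kappa$ for $(B,t)\in\mathcal D$. Put
$$
\mathcal K=\mathcal D\cap\overline{\{Tq:\ q\in C^0(\mathcal S),\ |q|\le\kappa\}}.
$$
This set is compact and convex, and it contains $0$.

*Step 4: choice of the frequencies.* Suppose $\lambda_1,\dots,\lambda_{\nu-1}$ have been chosen. The coefficients of the two cosines in (10) do not involve $\lambda_\nu$, and they depend continuously on $(B,t)$. As $(B,t)$ ranges over $\mathcal K$, they therefore range over a compact set of continuous sections supported in $\operatorname{supp}\chi_\nu$.

For each such section $e$, the product $e\cos(\lambda\phi_\nu)$ tends weakly to $0$ in $L^p$ as $\lambda\to\infty$, by the Riemann–Lebesgue lemma. By compactness of $T$, its image under $T$ tends to $0$ in $\mathcal X$. These images are supported in one compact set, so the convergence is uniform on $M$. It is also uniform in $e$, because $e$ ranges over a compact set and the operators $e\mapsto T(e\cos\lambda\phi_\nu)$ are uniformly bounded.

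So every sufficiently large $\lambda_\nu$ satisfies
$$
\sup_M\big(|PE_\nu|+|\Sigma E_\nu|_1\big)\le2^{-\nu-1}\varepsilon\quad\text{for all }(B,t)\in\mathcal K.\tag{11}
$$
Choose the $\lambda_\nu$ inductively in this way.

*Step 5: the fixed point.* Since $T$ is properly supported, it commutes with locally finite sums. By (7) and (11), the continuous map $(B,t)\mapsto Tf(B,t)$ sends $\mathcal K$ into $\mathcal D$. Since $|f|\le\kappa$, it sends $\mathcal K$ into $\mathcal K$. The Schauder–Tychonoff theorem gives $(B,t)\in\mathcal K$ with
$$B=Pf(B,t),\qquad t=\Sigma f(B,t).$$

The second equation shows that $t$ is smooth, and hence so is $W$. Then $f(B,t)$ is a quadratic polynomial in $B$ with smooth coefficients. The first equation gives $B\in W^{1,p}_{\rm loc}$. For $l\ge1$ the space $W^{l,p}_{\rm loc}$ is an algebra, so $B\in W^{l,p}_{\rm loc}$ implies $B\in W^{l+1,p}_{\rm loc}$. Thus $B$ is smooth. Finally,
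$$LB=f-\Sigma f=f-t=h-LW+Q(W+B,W+B).$$
So $A=W+B$ is a solution. ∎

## 6. Full holonomy

**Proof of Theorem 3.** For any compatible $\nabla$, Proposition 11 with $h=r-\mathrm{Ric}^\nabla$ gives a compatible connection $\nabla+A$ with Ricci tensor $r$. We now make the choices so that its holonomy algebra is $\mathfrak g$.

Fix a small closed coordinate ball $D$ with centre $o$. In Step 2, choose the cover so that this chart is the only one meeting $D$. On $D$ the phases $\phi_\mu$ are then a fixed finite set of nonzero linear functions.

The algebra $\mathfrak g$ is simple over $\mathbb R$, so it is spanned over $\mathbb R$ by finitely many rank-one elements $X_i=\alpha_i\otimes v_i$. Choose triangular loops $\gamma_i$ in the interior of $D$, based at $o$ and otherwise disjoint. Choose them so that none of these phases and none of the $\alpha_l$ is constant on any edge.

Choose smooth $\mathbb F$-valued functions $u_i$ such that $u_i$ vanishes on $\gamma_l$ for $l\ne i$, and $\int_{\gamma_i}u_i\alpha_i=-1$. Let $\nabla$ be a compatible connection whose Christoffel symbols on $D$ are $\sum_iu_i\,\alpha_i^2\otimes v_i$. Its parallel transport around $\gamma_i$ is $\exp X_i$.

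Run the proof of Proposition 11 with $\varepsilon=1/k$ and all $\lambda_\mu\ge k$. Call the solution $A^{(k)}=W^{(k)}+B^{(k)}$. We have $|B^{(k)}|\le1/k$. Since $\tau$ does not depend on $k$, the amplitudes $w_\mu$ are bounded in $C^1(D)$ uniformly in $k$. Integrating by parts on each edge gives
$$
\sup_s\Big|\int_0^sA^{(k)}_{\dot\gamma_i(\sigma)}\,d\sigma\Big|=O(1/k),
$$
and the integrands are uniformly bounded.

The solutions of the parallel transport equations along $\gamma_i$ are therefore uniformly Lipschitz. In the integral form of these equations, the term containing $A^{(k)}$ is $O(1/k)$, by another integration by parts. By Gronwall's inequality, the parallel transport $g_i^{(k)}$ of $\nabla+A^{(k)}$ around $\gamma_i$ tends to $\exp X_i$.

Let $\mathfrak h_k\subset\mathfrak g$ be the holonomy algebra of $\nabla+A^{(k)}$ at $o$. It is invariant under each $\operatorname{Ad}g_i^{(k)}$. It is nonzero for large $k$, since the $\gamma_i$ are contractible and $\exp X_i\ne1$.

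Pass to a subsequence along which the $\mathfrak h_k$ have constant dimension and converge in the real Grassmannian of $\mathfrak g$. The limit is invariant under each unipotent operator $\exp(\operatorname{ad}X_i)$, and hence under its logarithm $\operatorname{ad}X_i$. So the limit is a nonzero ideal, and it equals $\mathfrak g$. Therefore $\mathfrak h_k=\mathfrak g$ along the subsequence. ∎

**Proof of Corollary 4.**

(a) Fix a positive density on $M$. The charts in which it is standard make $M$ an $\mathfrak{sl}(n,\mathbb R)$-manifold, and Theorem 3 gives the first statement.

For any connection, the Bianchi identity gives
$$\mathrm{Ric}(y,x)-\mathrm{Ric}(x,y)=\operatorname{tr}R(x,y).$$
Up to sign this is the curvature of the density bundle. That bundle is trivial, so the form is exact.

Conversely, suppose the skew part of $r$ is exact. Adding $\eta(x)y+\eta(y)x$ to a connection, for a 1-form $\eta$, adds $(n+1)\,d\eta$ to $\operatorname{tr}R$. So we can choose $\nabla$ such that $h=r-\mathrm{Ric}^\nabla$ is symmetric. Formula (5) holds for this $\nabla$, and its linear part has the form (6). Proposition 11 gives the required connection.

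(b) Apply Theorem 3 to a Darboux atlas with $r=0$.

(c) Suppose $\nabla J=0$ and $\mathrm{Ric}=0$. Lemma 5 with $Y=1$ and $Y=J$ shows that the complex trace of the curvature vanishes. So the induced connection on the canonical bundle is flat. Its local parallel sections are closed $(n,0)$-forms, because $\nabla$ is torsion-free. They are therefore holomorphic.

Conversely, take a flat holomorphic connection on the canonical bundle. Each nonzero local parallel section equals $dz^1\wedge\dots\wedge dz^n$ in suitable holomorphic charts. These charts make $M$ an $\mathfrak{sl}(n,\mathbb C)$-manifold, and Theorem 3 applies. ∎
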